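\documentclass[10pt]{article}
\usepackage[twoside]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\title{Tilings of the sphere by congruent tiles of arbitrarily small diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cZ{\mathcal Z}
\newcommand\BB{\mathbb B}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We prove that every sphere of dimension $d\ge3$ can be tiled by congruent topological balls of arbitrarily small diameter. Every sufficiently large number $m$ of tiles is possible, with diameter $O(m^{-1/d})$, which is the optimal order. On the $2$-sphere the same holds for connected tiles that are round disks with round holes. Thus the question of Ruziewicz in the Scottish Book about small congruent tiles has a positive answer when no condition is placed on the boundary of the tile. His three versions with boundary conditions are not settled here.
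\end{abstract}

\section{Introduction}

The classification of spherical tilings by congruent tiles began with Sommerville's work on triangles \cite{so}. Ueno and Agaoka \cite{ua} finished the side-to-side triangular case. Later work has relaxed the hypotheses one at a time, by allowing more sides \cite{wy,cly}, curved sides \cite{jlw}, or tiles that do not meet side-to-side \cite{da,clw}. These classifications share one feature. Tilings with many tiles are always of earth map type, and their tiles become thin but never small.

It is an old question whether this is a general law. In Problem 60 of the Scottish Book \cite{sb}, Ruziewicz asked whether, for every $\varepsilon>0$, the sphere is a finite union of congruent closed connected regions of diameter less than $\varepsilon$ without common interior points. He proposed three assumptions on the boundaries: (a) polygons, (b) curves of finite length, (c) sets of measure zero.

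In this paper, a \emph{tiling of the unit sphere $S^d$ by $m$ congruent tiles} consists of a compact set $T$, equal to the closure of its interior, and rotations $g_1,\dots,g_m$, such that the sets $g_iT$ cover $S^d$ and have disjoint interiors. The earlier results that bear on the question fall into three groups.

\subsubsection*{1. Tilings with a transitive symmetry group}
Gorodski, Lange, Lytchak and Mendes \cite{gllm} proved that the quotient of $S^d$, $d\ge2$, by a non-transitive compact group of isometries has diameter at least a universal positive constant. So if the symmetries of a tiling act transitively on its tiles, then the tiles cannot be small, in any dimension.

\subsubsection*{2. Tilings by polygons}
The classifications above find no small tiles either. For example, Chen, Liang and Wang \cite{clw} show that a non-side-to-side tiling by congruent triangles with an irrational angle has $8$ or $16$ tiles, or else is a two-layer earth map tiling or a modification of one.

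\subsubsection*{3. Divisions into irregular sets}
Dougherty and Foreman \cite{df} constructed paradoxical families of open sets with dense union. Results of Conley, Marks and Unger \cite{cmu} imply that, for generic rotations, the sphere can be partitioned into congruent sets with the property of Baire. Conley, Greb\'ik and Pikhurko \cite{cgp} showed that measurable pieces are impossible for generic rotations. These results do not control the topological type of the pieces.

\medskip

We show that arbitrarily small tiles exist, and that from dimension three on they can be topological balls.

\begin{theorem*}
For every $d\ge2$ there is a constant $C_d$ with the following property. If $0<\varepsilon\le1$ and $m\ge C_d\,\varepsilon^{-d}$, then $S^d$ has a tiling by $m$ congruent copies of a tile $T$ of diameter at most $\varepsilon$, where:

1. For $d=2$, the tile $T$ is a closed round disk minus a family of open round disks with disjoint closures. It is path connected and locally connected.

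2. For $d\ge3$, the tile $T$ is homeomorphic to the closed $d$-dimensional ball.
\end{theorem*}

The order of the bound on $m$ is optimal, because a set of diameter $\varepsilon$ has volume $O(\varepsilon^d)$. The theorem does not answer (a), (b) or (c). Indeed, for almost every choice of the rotations, the boundary of the tile must have positive measure (see Section 4).

The proof chooses the rotations first and then decides, little by little, which points belong to $T$. Each decision forces others along a tree. The idea of extending a partial solution on sparse sets comes from \cite{df} and from Marks and Unger \cite{mu}. The main new work is to make all the forced decisions on disjoint convex polytopes, and to join these into a single ball while keeping distant parts of the ball apart.

\section{Basic Facts}

\subsection*{Generic rotations}

A \emph{word} is an element of the free group on $g_1,\dots,g_m$. A \emph{hyperplane} is a great $(d-1)$-sphere. We use two classical facts.

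The first is Borel's theorem \cite{bo}: for a nontrivial word and a connected semisimple algebraic group $G$, the word map $G^m\to G$ is dominant. The second is the existence of a Schottky representation of the free group in $SL_2(\mathbb C)$. It is faithful, its nontrivial elements have eigenvalues of modulus different from $1$, and the stabilizer of each line in $\mathbb C^2$ is cyclic or trivial.

\begin{lemma}[General Position Lemma]\label{general}
Let $K=(d+1)^2$. Almost every $(g_1,\dots,g_m)\in SO(d+1)^m$ has the following properties.
\begin{enumerate}
\item The $g_i$ freely generate a group $\Gamma$, and each nontrivial element of $\Gamma$ fixes at most two points of $S^d$. We call all these points \emph{fixed points}.
\item One can choose hyperplanes $H_1,H_2,\dots$ successively, each outside a null set determined by the earlier choices, so that they contain no fixed point and no point lies in $wH_a$ for $K$ different pairs $(w,a)$ with $w\in\Gamma$.
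\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=d+1$. A nonzero polynomial on $SO(N,\mathbb C)^m$ is nonzero almost everywhere on $SO(N)^m$. So the first statement follows from Borel's theorem.

We claim that for distinct words $w_1,\dots,w_K$ there are $g\in SO(N,\mathbb C)^m$ and $n\in\mathbb C^N$ such that the vectors $w_in$ span $\mathbb C^N$. Start with a Schottky representation, and put $e=2\lfloor d/2\rfloor$. The group $SL_2(\mathbb C)$ acts on $\mathrm{Sym}^e\mathbb C^2$ through $SO(e+1,\mathbb C)$, and the powers $v^e$ of any $e+1$ pairwise non-proportional vectors form a basis.

If $d$ is even, then $N=e+1$. We take $n=v^e$, where the line through $v$ has trivial stabilizer.

If $d$ is odd, we use $\mathrm{Sym}^e\mathbb C^2\oplus\mathbb C$ and take $n=(v^e,1)$, where $v$ is an eigenvector of $w_1^{-1}w_2$. Then $w_2v=\lambda w_1v$ with $|\lambda|\ne1$, so the span of the $w_in$ contains $(0,1)$. If the vectors $w_iv$ determine at least $N-1$ lines, the claim follows. Otherwise $N$ of the words lie in one coset of a cyclic group, say $w_0w^{a_1},\dots,w_0w^{a_N}$ with distinct $a_j$. For a diagonalizable matrix $M$ with eigenvalues $t_1^{\pm1},\dots,t_{N/2}^{\pm1}$ and a generic $n$, the determinant of $M^{a_1}n,\dots,M^{a_N}n$ is a nonzero multiple of a generalized Vandermonde determinant. It is nonzero when $t_1\gg\dots\gg t_{N/2}\gg1$, because one term then dominates. By Borel's theorem it is also nonzero for $M=w(g)$ and generic $g,n$. This proves the claim.

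Now let $n_a$ be a variable normal vector of $H_a$, and take $K$ different pairs $(w,a)$. Substitute $n_a=u_an$, with words $u_a$ chosen so that the $K$ words $wu_a$ are distinct. By the claim, some maximal minor of the matrix $(wn_a)$ is a nonzero polynomial in $g,n_1,n_2,\dots$. There are countably many such polynomials and countably many fixed points. The second statement follows by choosing $g,n_1,n_2,\dots$ in turn, using Fubini's theorem.
\end{proof}

A \emph{new hyperplane} means the next $H_a$. It can be taken as close as we like to any prescribed hyperplane.

\subsection*{Sites, targets and states}

Fix an integer $\Delta\ge3$, to be specified in terms of $d$. Let $D\subset S^d$ be a closed disk if $d=2$, and a simplex if $d\ge3$. We take $D$ of diameter at most $\varepsilon$ and containing a round ball of radius $\varepsilon/(10d)$. If $C_d$ is large and $m\ge C_d\varepsilon^{-d}$, then for a nonempty open set of tuples $(g_1,\dots,g_m)$ the images of this ball cover the sphere at least $\Delta$ times. Fix such a tuple satisfying Lemma \ref{general}. Then
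\begin{equation}\label{cover}
\text{every point of $S^d$ lies in at least $\Delta$ of the sets $g_iD$.}
\end{equation}
For $d\ge3$ we adjust $D$ slightly so that its facets lie in new hyperplanes.

A \emph{state} is a division of $D$ into three regions $I$ (\emph{in}), $O$ (\emph{out}) and $F$ (\emph{free}). Each is the closure of its interior, and their interiors are disjoint. They are bounded by finitely many circles if $d=2$, and by finitely many hyperplanes $wH_a$ if $d\ge3$. We write $A=I\cup F$. The tile will satisfy $I\subset T\subset A$. A state is \emph{later} than another if its regions $I$ and $O$ contain the earlier ones.

A point is \emph{regular} if its $\Gamma$-orbit avoids the fixed points and all circles or hyperplanes introduced so far. Regular points are dense. Form a bipartite graph whose vertices are the regular points of $D$, called \emph{sites}, and a separate copy of the regular points of $S^d$, called \emph{targets}. Join each site $x$ to the targets $g_1x,\dots,g_mx$. A cycle would give a nontrivial word fixing a regular point, so the graph is a forest. By \eqref{cover}, each target has at least $\Delta$ neighbors. Distances between sites and targets always refer to this graph. A vertex at distance $t$ from $x$ is $wx$ for a word $w$ of length $t$.

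A target is \emph{covered} if one of its neighbors is in. A site is \emph{decided} if it is in or out. Link two decided sites if their distance is at most $6$, and call the resulting connected classes \emph{clusters}. A state is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] A covered target has exactly one neighbor that is in, and its other neighbors are out.
\item[(A2)] An uncovered target has at most one neighbor that is out.
\item[(A3)] The clusters have uniformly bounded diameter.
\end{enumerate}
The state with $F=D$ is admissible.

\begin{lemma}\label{limit}
Take a sequence of admissible states, each later than the preceding one, and put $T=\bigcap_n A_n$. If $\bigcup_n\inte I_n$ is dense in $T$, then the sets $g_iT$ tile $S^d$.
\end{lemma}

\begin{proof}
Every target has a neighbor that is in or free. So the compact sets $g_iA_n$ cover the sphere for each $n$. They decrease with $n$, so the sets $g_iT$ also cover the sphere. The open set $U=\bigcup_n\inte I_n$ is contained in $T$ and dense in it. Hence $T$ is the closure of its interior. By (A1) the sets $g_iU$ are disjoint, and therefore so are the interiors of the $g_iT$.
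\end{proof}

\subsection*{Moves and rounds}

Let $x$ be a free site of an admissible state. Regard $x$ as the \emph{root} of its tree, so that every other vertex has a parent. A \emph{move} declares $x$ to be in or out, and then applies two rules repeatedly, working away from the root.
\begin{enumerate}
\item[(R1)] When a site is declared in, all free sites at distance $2$ from it are declared out.
\item[(R2)] When a site is declared out, we inspect each of its child targets. If the target had a neighbor that was out before the move, we call it a \emph{conflict}. We then choose one of its free children and declare it in.
\end{enumerate}

\begin{lemma}[Repair Lemma]\label{repair}
At each conflict there are at least $\Delta-2$ choices. Whatever choices are made, (A1) and (A2) hold after the move. If the clusters within distance $4$ of the root have diameter at most $\rho$, then the move changes only sites within distance $\rho+8$ of the root.
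\end{lemma}

\begin{proof}
By (A1), all targets adjacent to a free site are uncovered. So a conflict was uncovered before the move, and by (A2) it had exactly one neighbor that was out. Apart from this neighbor and its parent, all its neighbors are free. This gives the number of choices.

A newly covered target is covered either by its parent or by the one chosen child, and (R1) makes its other neighbors out. So (A1) holds. Every newly decided site other than the root has a covered parent. Thus if an uncovered target has a neighbor that is newly out, this neighbor is its parent. Such a target is not a conflict, so it has no other neighbor that is out. So (A2) holds.

Along a path leading away from the root, the first conflict is within distance $3$ of the root, and consecutive conflicts are within distance $4$ of each other. Each conflict is adjacent to a previously decided site. These sites therefore belong to a single old cluster, which comes within distance $4$ of the root. Hence every conflict is within distance $\rho+5$ of the root. Every changed site is within distance $3$ of the root or of a conflict.
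\end{proof}

Suppose the clusters of an admissible state have diameter at most $\rho_0$. Given $k\ge1$, put
\begin{equation}\label{W}
\rho_{j+1}=4\rho_j+28,\qquad L=\rho_{k+1},\qquad W=\{\text{words of length at most }L\}.
\end{equation}
A set $E$ is \emph{sparse} if the sets $wE$, $w\in W$, are pairwise disjoint. Different sites of a sparse set are at distance more than $2L$. A \emph{round} consists of making a move at every free site of a sparse set.

\begin{lemma}[Cluster Lemma]\label{cluster}
Perform finitely many rounds, with $W$ fixed by \eqref{W}. Suppose that each set $Wx$ contains at most $k$ roots from all the rounds together. Then each move changes only sites within distance $L/2$ of its root, the moves of one round do not interfere, and (A1), (A2), (A3) hold after every round.
\end{lemma}

\begin{proof}
We show by induction that each cluster contains some number $j\le k$ of these roots, and has diameter at most $\rho_j$. This holds at the start, with $j=0$.

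Consider a move at $x$. Each newly decided site other than $x$ is at distance $2$ from a newly decided site closer to $x$. So the new cluster of $x$ consists of all newly decided sites, together with the old clusters within distance $6$ of them. Suppose those old clusters contain $j$ roots in total, and put $j'=\min(j,k)$. Each of them has diameter at most $\rho_{j'}$. By Lemma \ref{repair}, the new cluster lies within distance $2\rho_{j'}+14\le L/2$ of $x$. The hypothesis now gives $j+1\le k$. Thus $j'=j$, and the new cluster has diameter at most $\rho_{j+1}$.

Different roots of one round are more than $2L$ apart. So their new clusters are more than $L$ apart, and the argument applies to all of them simultaneously.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Tilings of the $2$-sphere}

Take $\Delta=3$ and start with $F=D$. Let $V_1,V_2,\dots$ be a base of open sets of $S^2$. At step $n$ we do nothing if $V_n$ misses $\inte F$.

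Otherwise choose a site $x\in V_n\cap\inte F$, and define $W$ by \eqref{W} for the current state and $k=1$. Let $E\subset V_n$ be a closed disk centered at $x$. Since $x$ is regular, we can take $E$ so small that it is sparse and no set $wE$, $w\in W$, meets a circle introduced so far. All sites of $E$ then see the same pattern of decided sites within distance $L$. So we can declare all of them in, using the same words in every move. This round decides finitely many disjoint closed disks $wE\subset\inte F$. By Lemma \ref{cluster}, the new state is admissible.

The set $T=\bigcap_nA_n$ is $D$ minus the interiors of the disks declared out. These disks are pairwise disjoint and lie in $\inte D$. If $V_n$ meets $T$, then it meets $\inte I_{n-1}$ or $\inte F_{n-1}$, and in both cases it meets $\inte I_n$. By Lemma \ref{limit}, the sets $g_iT$ tile $S^2$.

Given two points of $T$, take the geodesic segment between them. Replace each interval in which it crosses a removed disk by the shorter boundary arc of that disk. This gives a path in $T$ whose length is at most $\pi/2$ times the distance between the points. Hence $T$ is path connected and locally connected. This proves the first part of the theorem.

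\subsection{Rounds on polyhedra}

From now on $d\ge3$. Put
\[
c=3^d\,2^K,\qquad \Delta=2c+3.
\]
By central projection we regard $D$ as a Euclidean simplex. An \emph{arrangement} is a finite set $\cA$ of hyperplanes of the form $wH_a$. Its \emph{chambers} are the closures of the components of its complement. We write $W\cA$ for the arrangement of all $wH$ with $w\in W$ and $H\in\cA$. Where no confusion can arise, we also use $\cA$ for the union of its hyperplanes. Two polyhedra are \emph{adjacent} if their boundaries share a $(d-1)$-dimensional piece. They are \emph{adjacent off $\cA$} if this piece can be chosen disjoint from $\cA$.

The next lemma keeps the forced parts of the tile apart from each other.

\begin{lemma}[Separation Lemma]\label{separation}
Consider one of the rounds in Lemma \ref{cluster}, and suppose the current state is bounded by $\cA$. Let the sparse set $E\subset D$ of this round be divided into convex polytopes, called cells, each contained in a chamber of $W\cA$. Suppose the cells are listed so that each meets at most $c$ earlier cells and at most $c$ chambers of $W\cA$.

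Then we can declare the free cells of $E$ all in, or all out, in such a way that every other newly decided region is a translate $wC$ of a cell, with $1\ne w\in W$. Moreover, the translates declared in are disjoint from each other, from $E$, and from the previous region $I$.
\end{lemma}

\begin{proof}
All sites of a cell $C$ see the same pattern within distance $L$. So the moves at these sites can be made with the same words. Treat the cells in order.

Consider a conflict $ux$, where $x\in C$ and $u$ is a word. We must choose an index $i$ and declare $g_i^{-1}uC$ in. For each chamber $Q$ of $W\cA$ meeting $C$, at most one index satisfies $g_i^{-1}uQ\subset I$, by (A1). For each earlier cell $C'$ meeting $C$, at most one of the sets $g_i^{-1}uC'$ has been declared in during this round, again by (A1). Avoid these indices. There are at most $2c$ of them, and there are at least $\Delta-2>2c$ choices.

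The chosen set $g_i^{-1}uC$ then misses $I$, and it misses the earlier translates by the same word that were declared in. Translates by different words are disjoint because $E$ is sparse.
\end{proof}

\subsection{Refining a state}

An admissible state is \emph{good} if $\inte A$ is connected, and $I$ is the disjoint union of a piecewise linear $d$-ball $B$ and finitely many convex polytopes. We call $B$ the \emph{core}, and the polytopes the \emph{loose pieces}. The connected components of the closure of $A\setminus B$ are the \emph{territories}. They are disjoint compact sets, and each meets $B$.

Let $\BB$ be the closed unit ball of $\mathbb R^d$. Given a homeomorphism $h\colon\BB\to B$, define the compact set
\[
R=\{(u,h(u)):u\in\BB\}\ \cup\bigcup_{\text{territories }X}h^{-1}(X\cap B)\times X\ \subset\ \BB\times S^d.
\]
Its projections are $\BB$ and $A$. Its \emph{fibers} are its intersections with the sets $\{u\}\times S^d$ and $\BB\times\{z\}$. Each nonempty fiber is a point, or a copy of some $X$ or $h^{-1}(X\cap B)$. We measure distances in $\BB\times S^d$ by the larger of the two coordinate distances.

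We use the following standard facts \cite[Chapter 3]{rs}. Suppose two piecewise linear $d$-balls $B$ and $P$ intersect in a piecewise linear $(d-1)$-ball lying in both boundaries. Then $B\cup P$ is a piecewise linear ball. Moreover, for every neighborhood $N$ of $B\cap P$ in $B$, there is a homeomorphism $B\to B\cup P$ that is the identity outside $N$.

\begin{lemma}[Refinement Lemma]\label{refine}
Let a good state and a homeomorphism $h\colon\BB\to B$ be given. Let $\Omega$ be an open neighborhood of $R$, and let $\eta>0$. Then there are a later good state and a homeomorphism $h'\colon\BB\to B'$ onto its core, such that $R'\subset\Omega$ and all fibers of $R'$ have diameter less than $\eta$.
\end{lemma}

The proof has four steps. We cut $D$ by a fine system of walls, extend the core to every region between the walls, and then decide a neighborhood of all the walls. This leaves only small territories, each attached to a tiny part of $\BB$.

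\subsubsection*{Step 1. The walls}

Choose $0<\delta<\eta$ so that the $\delta$-neighborhood of $R$ lies in $\Omega$. Let $\cZ$ be an arrangement that bounds the state, and whose chambers in $D$ have diameter less than $\eta$. Put
\[
k=K|\cZ|+1,
\]
and define $W$ by \eqref{W}. This $W$ is used for the whole proof.

By Lemma \ref{general}, for any point $x$ at most $K|\cZ|$ words $w$ satisfy $wx\in\cZ$. By compactness, $\cZ$ has a neighborhood $V$ such that, for any $x$, at most $K|\cZ|$ words $w\in W$ satisfy $wx\in V$. We will perform one round in Step 2, and finitely many rounds with roots in $V$ in Step 3. So the hypothesis of Lemma \ref{cluster} will hold.

Both steps will end with a state that has the following property.
\begin{enumerate}
\item[(P)] The closure of each component of $(\inte F)\setminus W\cZ$ is adjacent to the core off $W\cZ$. Each loose piece is adjacent to $F$ off $W\cZ$.
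\end{enumerate}

\subsubsection*{Step 2. The fingers}

Put $\cA=W\cZ$, and call the chambers of $\cA$ in $F$ the \emph{rooms}. Consider the adjacency graph of the rooms, the loose pieces and the core. It is connected because $\inte A$ is connected. Call the components left after deleting the core the \emph{branches}. Each branch lies in one territory, and all rooms inside one chamber of $\cZ$ belong to one branch. Choose a spanning tree of the graph in which each branch is joined to the core by exactly one edge.

Put a vertex in the interior of each room. Represent each edge of the spanning tree by a polygonal arc through a common boundary piece of the two regions. The arc ends at the vertex of a room, or on the boundary of a loose piece or of the core. Apart from endpoints of the second kind, the union $Y$ of these arcs lies in $\inte F$.

We may assume that $Y$ is an embedded forest and is sparse. To see this, first avoid the finitely many points fixed by nontrivial words of length at most $2L$. Next subdivide $Y$ until the union of any two segments with a common vertex is sparse. Finally perturb the vertices, keeping each endpoint of the second kind in its facet. Since $d\ge3$, segments without a common vertex then have disjoint translates. We may also assume that $Y$ is transverse to $W\cA$ and meets only one of its hyperplanes at a time, and that no vertex of $Y$ lies in $W\cA$ except for endpoints of the second kind.

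Now thicken $Y$, using new hyperplanes. Replace each vertex in $\inte F$ by a tiny simplex, called a \emph{node}. Replace each segment by a much thinner convex \emph{rod}, whose ends lie in the interiors of facets of nodes, loose pieces or the core. The union $E$ of the nodes and rods is sparse if it is thin enough. The nodes, rods and loose pieces of one branch are convex polytopes glued along $(d-1)$-balls in the pattern of a tree. So their union is a ball $P$, which we call a \emph{finger}. The fingers are disjoint, and each meets $B$ in the end of one rod. We make these rods so thin that their ends have disjoint neighborhoods $N_P$ in $B$ with
\begin{equation}\label{small}
\operatorname{diam}N_P<\delta,\qquad \operatorname{diam}h^{-1}(N_P)<\delta .
\end{equation}

The cells of $E$ are the nodes, listed first, and the parts into which $W\cA$ cuts the rods. Each cell meets at most two earlier cells and at most three chambers of $W\cA$. Declare $E$ in by Lemma \ref{separation}. The new core $B'$ is the union of $B$ and the fingers. It is a ball. The new loose pieces are the translates of cells that were declared in.

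We verify (P). All changes take place in a thin regular neighborhood of the $1$-dimensional set $WY$. Since $d\ge3$, the complement of this neighborhood in each room is connected. It is adjacent off $W\cZ$ to the node at the vertex of the room. It is also adjacent off $W\cZ$ to each translated cell in the room, along a facet lying in a translate of a new hyperplane. This applies both to the translated cells that remain free and to those that became loose pieces. So (P) holds.

\subsubsection*{Step 3. Deciding a neighborhood of the walls}

The hyperplanes of $\cZ$ contain no fixed points. So we can add new hyperplanes to $\cZ$ to get an arrangement $\cB$ in which every chamber that lies in $D$ and meets $\cZ$ is sparse. For each such chamber $\kappa$, and each $H\in\cZ$ meeting $\kappa$, we perform one round as follows.

Let $\cA$ now denote an arrangement that contains $W\cZ$ and $\cB$ and bounds the current state. By Lemma \ref{general}, each point lies in fewer than $K$ hyperplanes of $W\cA$. Take a cubical grid on a neighborhood of $D$, so fine that each block of $3^d$ cubes meets fewer than $K$ hyperplanes of $W\cA$. Perturb the grid slightly so that it consists of new hyperplanes, and add these to $W\cA$ to get an arrangement $\cC$. Each chamber of $\cC$ in $D$ then meets at most $3^d2^K=c$ chambers of $\cC$, and hence at most $c$ chambers of $W\cA$.

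Mark an interior point in each chamber of $W\cC$. Also mark a point outside $W\cZ$ in the relative interior of each facet of $W\cC$ that does not lie in $W\cZ$. Choose a new hyperplane $H'$ close to $H$ that cuts off from $\kappa$ a thin neighborhood $E$ of $\kappa\cap H$. Since $wH\in W\cZ$ for $w\in W$, we can make $E$ so thin that $E\subset V$ and no set $wE$, $w\in W$, contains a marked point. The cells of $E$ are its full-dimensional intersections with the chambers of $\cC$. Declare the free cells out by Lemma \ref{separation}. The translates declared in become additional loose pieces, and the core does not change.

This round preserves (P). Indeed, a free chamber of $W\cC$ lies in at most one of the sets $w\kappa$. It either stays entirely free, or loses the layer cut off by $wH'$. In both cases its remaining free part is convex, and contains neighborhoods in the chamber of all its marked points. Hence all adjacencies off $W\cZ$ persist, both between free chambers and between a free chamber and the core or a loose piece. A new loose piece has the form $w(Q\cap E)$, where $Q$ is a chamber of $\cC$ and $wQ$ was free. The set $wQ$ contains a marked interior point, so $Q$ is not contained in $E$. The part $w(Q\setminus E)$ remains free, and it is adjacent to the new piece along $wH'$, which is not in $W\cZ$.

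After all these rounds, a neighborhood of $\cZ\cap D$ in $D$ has been decided. So the final free region $F'$ is disjoint from $\cZ$.

\subsubsection*{Step 4. The new territories}

The final state is admissible by Lemma \ref{cluster}. Its loose pieces are disjoint from each other and from $B'$ by Lemma \ref{separation}. By (P), the interior of $A'$ is connected. So the state is good.

The closure of $A'\setminus B'$ is the union of $F'$ and the loose pieces. Each loose piece lies in one chamber of $\cZ$, different loose pieces are disjoint, and $F'$ misses $\cZ$. Therefore each new territory $X'$ lies in a single chamber $Q$ of $\cZ$, and this chamber was free at the start. In particular, $\operatorname{diam}X'<\eta$.

Moreover, $X'\cap B'\subset F'\cap Q\subset\inte Q$. In $\inte Q$, the core $B'$ consists only of nodes and rods from the branch containing $Q$. So $X'\cap B'$ lies in a single finger $P$. The connected set $X'\cup P$ then lies in a single old territory.

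Choose a homeomorphism $\theta\colon B\to B'$ that is the identity outside the sets $N_P$ and maps each $N_P$ onto $N_P\cup P$. Put $h'=\theta h$. Then
\[
h'^{-1}(X'\cap B')\subset h^{-1}(N_P).
\]
By \eqref{small}, all fibers of $R'$ have diameter less than $\eta$.

Finally, let $(u,z)\in R'$. If $u$ lies in no set $h^{-1}(N_P)$, then $z=h(u)$ and $(u,z)\in R$. Suppose that $u\in h^{-1}(N_P)$. Then $z$ lies in $N_P$, or in the old territory $X$ containing $P$. In the first case, $(u,z)$ is within $\delta$ of $(u,h(u))\in R$. In the second case, it is within $\delta$ of $(u_0,z)\in R$, where $h(u_0)$ is any point of $P\cap B\subset X\cap B$. Hence $R'\subset\Omega$. This completes the proof of Lemma \ref{refine}.\qed

\subsection{Tilings by topological balls}

Start from $F=D$. As in Section 3.1, perform one round that declares a tiny simplex around a site to be in, taking its facets in new hyperplanes. No conflicts occur. The region $I$ is this simplex, and $O$ consists of finitely many disjoint simplices in $\inte D$. So the state is good. Choose any homeomorphism $h_0$ from $\BB$ onto its core, and let $\Omega_0=\BB\times S^d$.

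Applying Lemma \ref{refine} repeatedly, we get good states, each later than the preceding one, with relations $R_n$ and open sets $\Omega_n\supset R_n$ such that, for $n\ge1$:
\begin{enumerate}
\item $\overline\Omega_n\subset\Omega_{n-1}$, and $\overline\Omega_n$ lies within distance $1/n$ of $R_n$;
\item all fibers of $\overline\Omega_n$ have diameter less than $1/n$.
\end{enumerate}
Indeed, the lemma gives $R_n\subset\Omega_{n-1}$ with fibers of diameter less than $1/n$. By compactness, every sufficiently small neighborhood of $R_n$ then has both properties.

Put $T=\bigcap_nA_n$ and $R_\infty=\bigcap_n\overline\Omega_n$. For each $u\in\BB$, the fibers of the sets $\overline\Omega_n$ over $u$ are nonempty, compact and nested, and their diameters tend to zero. So exactly one point of $R_\infty$ lies over $u$. For the same reason, exactly one point of $R_\infty$ lies over each $z\in T$. By the first property, none lies over a point outside $T$. Thus the compact set $R_\infty$ is the graph of a bijection $\BB\to T$, and this bijection is a homeomorphism. The last argument is a standard device of geometric topology for producing homeomorphisms from closed relations.

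Each territory of the $n$-th state has diameter less than $1/n$ and meets the core. So every point of $T$ is within $1/n$ of $\inte I_n$. By Lemma \ref{limit}, the sets $g_iT$ tile $S^d$. Since $T\subset D$, its diameter is at most $\varepsilon$. This proves the second part of the theorem.\qed

\section{Conclusion}

Congruence and the topology of the tile impose no lower bound on its diameter in dimension three or more, and no arithmetic restriction on a large number of tiles. On the $2$-sphere the same is true for connected tiles, if holes are allowed. The proof works for almost every tuple of rotations whose images of a small ball cover the sphere sufficiently many times.

This freedom has a price, as the following argument from \cite{cgp} shows. On each space of spherical harmonics, the determinant of the operator $g_1+\dots+g_m$ is a polynomial in the $g_i$. It is nonzero when all $g_i$ are the identity. So for almost every tuple, the operator is invertible on all these spaces. If $\partial T$ had measure zero, the indicator functions of the sets $g_iT$ would sum to $1$ almost everywhere. This would force the indicator function of $T$ to be constant almost everywhere, which is impossible. Hence a positive answer to any of the versions (a), (b), (c) of Ruziewicz's problem would need rotations from an exceptional null set.

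The case of topological disks in $S^2$ is also left open. Our construction of balls needs $d\ge3$ in Step 2, where the fingers of different tiles must pass each other without crossing. The theorem shows that a proof ruling out small disks has to use something that fails in all higher dimensions, such as planarity.

\begin{thebibliography}{99}

\bibitem{bo} A.~Borel. On free subgroups of semi-simple groups. \emph{Enseign. Math.} 29 (1983), 151--164.

\bibitem{clw} W.~Chen, J.~Liang, E.~Wang. Non-side-to-side tilings of the sphere by congruent triangles with any irrational angle. arXiv:2505.16629.

\bibitem{cly} H.~M.~Cheung, H.~P.~Luk, M.~Yan. Tilings of the sphere by congruent quadrilaterals or triangles. arXiv:2204.02736.

\bibitem{cgp} C.~T.~Conley, J.~Greb\'ik, O.~Pikhurko. Divisibility of spheres with measurable pieces. \emph{Enseign. Math.} 70 (2024).

\bibitem{cmu} C.~T.~Conley, A.~S.~Marks, S.~T.~Unger. Measurable realizations of abstract systems of congruences. \emph{Forum Math. Sigma} 8 (2020).

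\bibitem{da} R.~J.~MacG.~Dawson. Tilings of the sphere with isosceles triangles. \emph{Discrete Comput. Geom.} 30 (2003), 467--487.

\bibitem{df} R.~Dougherty, M.~Foreman. Banach--Tarski decompositions using sets with the property of Baire. \emph{J. Amer. Math. Soc.} 7 (1994), 75--124.

\bibitem{gllm} C.~Gorodski, C.~Lange, A.~Lytchak, R.~A.~E.~Mendes. A diameter gap for quotients of the unit sphere. \emph{J. Eur. Math. Soc.} 25 (2023).

\bibitem{jlw} K.~Jin, L.~Lu, E.~Wang, L.~Wu, M.~Yan. Side-to-side tiling of the sphere by congruent curvilinear triangles. arXiv:2601.08250.

\bibitem{mu} A.~Marks, S.~Unger. Baire measurable paradoxical decompositions via matchings. \emph{Adv. Math.} 289 (2016), 397--410.

\bibitem{sb} R.~D.~Mauldin (ed.). \emph{The Scottish Book}. Second edition, Birkh\"auser, 2015.

\bibitem{rs} C.~P.~Rourke, B.~J.~Sanderson. \emph{Introduction to Piecewise-Linear Topology}. Springer, 1972.

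\bibitem{so} D.~M.~Y.~Sommerville. Division of space by congruent triangles and tetrahedra. \emph{Proc. Roy. Soc. Edinburgh} 43 (1923), 85--116.

\bibitem{ua} Y.~Ueno, Y.~Agaoka. Classification of tilings of the 2-dimensional sphere by congruent triangles. \emph{Hiroshima Math. J.} 32 (2002), 463--540.

\bibitem{wy} E.~Wang, M.~Yan. Tilings of the sphere by congruent pentagons I: edge combinations $a^2b^2c$ and $a^3bc$. \emph{Adv. Math.} 394 (2022).

\end{thebibliography}

\end{document}
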